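\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\conv}{conv}

\title[Strongly symmetric toric varieties]
{Strongly symmetric toric varieties which are smooth in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the strongly symmetric toric varieties which are smooth in codimension two and $\QQ$-factorial in codimension four. Their arrangements are always crystallographic, and neither of the two numbers can be lowered. Up to products and finite quotients, exactly three singular varieties occur. We deduce that a $\QQ$-factorial terminal toric variety defined by an irreducible arrangement is smooth or is one of these three.
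\end{abstract}

\maketitle

\section{Introduction}

A toric variety is called strongly symmetric if its fan is cut out by an arrangement of hyperplanes. Cuntz, Ren and Trautmann \cite[Thm.\ 4.3]{CRT} proved that the smooth varieties of this kind correspond bijectively to the crystallographic arrangements $(\Ac,R)$ of \cite{C11}. These varieties $X(\Ac,R)$ are therefore known, by the classification of finite Weyl groupoids due to Cuntz and Heckenberger \cite{CH}; see also \cite{C21}. In this paper we determine how much smoothness the correspondence really needs.

The closest results known to us start from an arrangement which is already simplicial. Cuntz, M\"uhlherr and Weigel \cite[Sect.\ 5]{CMW} test the crystallographic property of a given root system on its localizations. Cuntz and M\"ucksch \cite{CM} show that irreducible supersolvable simplicial arrangements of rank at least four are crystallographic. Numerical criteria for simpliciality are given in \cite{CG}, \cite{JP}. Our hypotheses concern only the cones of dimension at most four, and integrality is required only up to dimension two.

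Three singular varieties appear, which we call \emph{exceptional}: a threefold belonging to the non-Fano arrangement of seven planes, and two fourfolds belonging to the reflection arrangement of type $D_4$, see Section \ref{exc}. Our main result is the following (see Thm.\ \ref{main}).

\begin{theor}\label{thmA}
For a strongly symmetric toric variety $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is smooth in codimension two and $\QQ$-factorial in codimension four,
\item $X\cong (X(\Ac,R)\times X_1\times\dots\times X_k)/G$, where $(\Ac,R)$ is crystallographic (possibly of rank zero), the $X_i$ are exceptional, $k\ge0$, and $G$ is a finite subgroup of the torus which acts freely in codimension two.
\end{enumerate}
In this case $X$ is $\QQ$-factorial and its arrangement is crystallographic for a suitable choice of roots.
\end{theor}

The last assertion becomes false if ``two'' or ``four'' is replaced by a smaller number, see Section \ref{sharp}. As a special case we get the correspondence of \cite{CRT} under weaker assumptions.

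\begin{corol}\label{corA}
Crystallographic arrangements correspond bijectively to the strongly symmetric fans whose variety is smooth in codimension three, is $\QQ$-factorial in codimension four, and has a simply connected smooth locus.
\end{corol}

Terminal varieties are smooth in codimension two. For them we can also remove the group $G$ when the arrangement is irreducible.

\begin{theor}\label{thmB}
Let $X$ be a strongly symmetric toric variety with irreducible arrangement. If $X$ is terminal and $\QQ$-factorial in codimension four, then $X$ is smooth or exceptional. In particular, $X$ is smooth if $\dim X\ge5$.
\end{theor}

The proofs use neither a computer nor the classification in \cite{CH}.

Section \ref{prel} fixes the notation and introduces the exceptional fans. Section \ref{three} treats threefolds by means of Euler's formula. In Section \ref{simp} we show that the fans in question are simplicial. Thm.\ \ref{thmA} is proved in Section \ref{corresp} and Thm.\ \ref{thmB} in Section \ref{term}. We close with examples and with the cases which remain open.

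\section{Preliminaries}\label{prel}

We refer to \cite{CLS}, \cite{Oda} for toric varieties. All arrangements are real, finite, central and essential.

\subsection{Strongly symmetric fans}
Let $\Ac$ be an arrangement in a vector space $V$ of dimension $r$. A \emph{flat} is an intersection $E$ of hyperplanes of $\Ac$. We write $\Ac^E$ for the restriction to $E$, and $\Ac_E$ for the localization, that is, for the hyperplanes containing $E$, viewed in $V/E$. A flat of codimension two is \emph{double} if it lies in exactly two hyperplanes. Chambers are closed. Two chambers are \emph{opposite} at a common face $\delta$ if their images in $V/\langle\delta\rangle$ are negatives of each other; here $\langle\,\cdot\,\rangle$ is the linear span.

If $\Ac$ is rational with respect to a lattice $N\subset V$, then the faces of its chambers form a fan $\Sigma$ in $N$. These are the \emph{strongly symmetric} fans \cite[Lemma 3.5]{CRT}. All fans below are of this kind. The cones in a flat $E$ form the fan $\Sigma^E$ in $N\cap E$.

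Let $R\subset V^*$ consist of one pair $\pm\alpha$ of defining forms for each hyperplane of a simplicial arrangement $\Ac$. Then $(\Ac,R)$ is \emph{crystallographic} if, for every chamber, the forms in $R$ which define its walls generate $\ZZ R$. We write $\Sigma_R$ for the fan of $\Ac$ in the lattice dual to $\ZZ R$. By \cite[Thm.\ 4.3]{CRT}, $(\Ac,R)\mapsto\Sigma_R$ is a bijection onto the smooth strongly symmetric fans.

The primitive generators of the rays of $\Sigma$ are its \emph{vertices}. Let $N_\sigma$ be the lattice generated by the vertices of a cone $\sigma$, and $N_\Sigma$ the lattice generated by all vertices.

\begin{defin}
The fan $\Sigma$ is \emph{$k$-smooth}, resp.\ \emph{$k$-simplicial}, if all its cones of dimension at most $k$ are smooth, resp.\ simplicial. It is \emph{reduced} if $N_\Sigma=N$. It is \emph{uniform} if it is simplicial and all chambers $\sigma$ have the same lattice $N_\sigma$.
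\end{defin}

The first two properties mean that $X_\Sigma$ is smooth, resp.\ $\QQ$-factorial, in codimension $k$. They pass to the fans $\Sigma^E$, and they are preserved if $N$ is replaced by $N_\Sigma$. A fan is uniform if and only if it is smooth with respect to $N_\Sigma$.

Let $\Sigma$ be $2$-smooth. Two vertices $v,w$ are \emph{neighbors} if they generate a two-dimensional cone of $\Sigma$. Then $v$ has a second neighbor $w^v$ in the plane $\langle v,w\rangle$, and
\begin{equation}\label{t}
w+w^v=t(v,w)\,v,\qquad t(v,w)\in\ZZ_{\ge0}.
\end{equation}
The coefficient is nonnegative because $-w$ is a vertex. It is zero if and only if $\pm v,\pm w$ are the only vertices in this plane. We will also use the polytope
\[ P_v:=\conv\{\beta\in V^*\mid \beta^\perp\in\Ac,\ \beta(v)=1\}. \]
The union of the chambers containing $v$ is the set of all $x$ with $\beta(x)\ge0$ for all $\beta\in P_v$. Both $w$ and $w^v$ lie on its boundary. Hence
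\begin{equation}\label{width}
\{\beta(w)\mid\beta\in P_v\}=[0,t(v,w)].
\end{equation}

\subsection{Simplicial arrangements}
Restrictions and localizations of simplicial arrangements are simplicial. An arrangement of rank three will be drawn on the sphere, so that we speak of its lines, edges and vertices. A \emph{point} is an antipodal pair of vertices. By the Sylvester--Gallai theorem, every arrangement of rank at least three has a double flat.

The next two lemmas are known, compare \cite[Sect.\ 3]{CM}. We include the short proofs.

\begin{lemma}\label{pencil}
Let $H$ be a line of a simplicial arrangement of rank three.
\begin{enumerate}
\item If $H$ has two adjacent double vertices, then all other lines pass through one point, and all points of $H$ are double.
\item If $H$ has only two points, then one of them is double.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The two triangles on the given edge have antipodal apexes $\pm p$ and fill a lune. A line which misses $p$ cuts this lune, so it equals $H$.

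(2) Otherwise, with $H$ at infinity, we have two families of at least two parallel lines each. Then some chamber is a parallelogram.
\end{proof}

\begin{lemma}\label{irr}
Let $\Ac$ be simplicial and irreducible of rank at least two. Then its restrictions to nonzero flats are irreducible, and so is its localization at some one-dimensional flat.
\end{lemma}
\begin{proof}
In the Coxeter graph of a chamber $\sigma$, two walls are joined if their intersection is not double. If this graph is connected, then the arrangement is irreducible.

Conversely, suppose that the walls split into nonempty sets $I,J$ with no edges between them, and cross a wall $H\in I$. The walls of the new chamber are $H$, the elements of $J$, and one hyperplane $H''\supset H\cap H'$ for each $H'\in I\smallsetminus\{H\}$. For $K\in J$, Lemma \ref{pencil}(1) applied to $\Ac_{H\cap H'\cap K}$ shows that $H''\cap K$ is double. So the new graph splits again, and its two parts span the same complementary subspaces of $V^*$ as before. Every hyperplane is a wall of some chamber, hence $\Ac$ would be reducible.

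Thus the graph of $\sigma$ is connected. Let $H$ be a wall. In the graph of the chamber $\sigma\cap H$ of $\Ac^H$ all edges not ending in $H$ persist, and any two walls joined to $H$ become joined by Lemma \ref{pencil}(2). So this graph is connected, and the first claim follows by induction. For the second one, intersect all walls except one whose removal leaves the graph connected.
\end{proof}

\subsection{The exceptional fans}\label{exc}
Consider the hyperplanes
\[ x_i=0\quad(1\le i\le r),\qquad x_1\pm x_2\pm\dots\pm x_r=0 \]
in $\RR^r$. For $r=3$ they form the non-Fano arrangement $\Ac_7$. For $r=4$ they form an arrangement $\Ac_{12}$ of type $D_4$, whose restriction to any of its hyperplanes is isomorphic to $\Ac_7$. Put $e_{ij}=e_i+e_j$ and $s=e_1+e_2+e_3+e_4$. Up to signed permutations of the coordinates, the chambers are generated by
\begin{equation}\label{chambers}
\begin{aligned}
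\Ac_7:&\quad (e_1,e_{12},e_{13}),\quad (e_{12},e_{13},e_{23}),\\
\Ac_{12}:&\quad (e_1,e_{12},e_{13},e_{14}),\quad (s,e_{12},e_{13},e_{14}),\quad (s,e_{12},e_{13},e_{23}).
\end{aligned}
\end{equation}
They are smooth in the lattice of integer vectors with even coordinate sum. So both arrangements are crystallographic.

\begin{defin}
Let $\Theta_3$ be the fan of $\Ac_7$ in $\ZZ^3$. Let $\Theta_4$ and $\Theta_4'$ be the fans of $\Ac_{12}$ in $\ZZ^4$ and in $\ZZ^4+\ZZ\frac s2$. Their varieties are the \emph{exceptional varieties}. A fan $\Sigma$ is \emph{exceptional} if, as a fan in $N_\Sigma$, it is isomorphic to one of these three.
\end{defin}

By \eqref{chambers}, the singular chambers of $\Theta_3$ have type $\frac12(1,1,1)$, those of $\Theta_4$ have type $\frac12(1,1,1,1)$ or $\frac12(0,1,1,1)$, and all chambers of $\Theta'_4$ have type $\frac12(0,1,1,1)$. So the three fans are reduced, simplicial and $2$-smooth, but not $3$-smooth, and their varieties are terminal.

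\section{Threefolds}\label{three}

\begin{theor}\label{dim3}
A simplicial $2$-smooth fan of dimension three is uniform or exceptional.
\end{theor}

Throughout the proof, $\Sigma$ is such a fan and is not uniform. We single out a subarrangement and apply Euler's formula to it, in the spirit of Melchior \cite{Mel}. The terms of the formula are then redistributed by the discharging method.

\subsection{A subarrangement}
By \eqref{t}, two triangles which are opposite at a vertex have the same lattice. So do all four triangles at a double vertex. Choose among the lattices $N_\sigma$ of the triangles one of maximal index in $N$, and call it $L$. A triangle is \emph{black} if its lattice is $L$, and \emph{white} otherwise. By maximality, a triangle with all vertices in $L$ is black.

If a line separates the two colors along one edge, then it does so along the next edge, whose triangles are opposite to the former ones. Hence it does so everywhere. Let $\Sc\ne\emptyset$ be the set of these lines, and call the vertices on them \emph{nodes}. Nodes lie in $L$ and are not double.

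During half a turn around a node the color changes an even number of times. So a node lies on $2j$ lines of $\Sc$ for some $j\ge1$. In particular $\Sc$ is essential. We call its chambers \emph{cells}. Each cell is a convex polygon of one color, its sides are edges of $\Sigma$, and the other lines cut it along diagonals.

A corner of a cell is \emph{cut} if one of these diagonals ends in it. The triangle at an uncut corner has three nodes as vertices, so it is black. Hence all white corners are cut. Let $h$ be the number of cut black corners at a node; this number is even. We say that the node has
\begin{itemize}
\item type I if $j=1$ and $h=0$,
\item type II if $j=1$ and $h=2$,
\item type III if $j\ge2$.
\end{itemize}
A \emph{cross} is a quadrilateral cell which is cut along both diagonals. Its center is a double vertex.

\begin{lemma}\label{euler}
Give each node the charge $6-6j-h$. Give a cell with $n$ corners, $u$ of them uncut, the charge $6-n-u$. Then the total charge is $12$. Crosses have charge $2$, and no other charge is positive.
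\end{lemma}
\begin{proof}
Give weight $1$ to uncut and weight $2$ to cut corners. The charge of a node is $6$ minus the sum of the weights at it. The charge of a cell is $6-3n$ plus the sum of its weights. Thus the total is six times the Euler characteristic of the sphere.

A triangular cell has $u=3$, and a quadrilateral which is not a cross has $u=2$. It remains to exclude a pentagon with $u=0$. Consider its chamber containing the inner pentagon formed by all five diagonals. Each diagonal belonging to $\Ac$ contributes a side to this chamber, so there are at most three of them. As they reach all corners $1,\dots,5$, we may assume that they are $13$, $14$, $25$. But then the chamber has the fourth side $34$.
\end{proof}

\subsection{Crosses}
Let $Q$ be a cross with center $o$ and with corners $v,a,c,b$ in cyclic order.

\begin{lemma}\label{cross}
Suppose that $v$ has type I. Then $Q$ is white, $v,a,b$ is a basis of $L$, and $a+b=mo$, where $m\ge2$ is the index of $L$ in the lattice of the triangles of $Q$.

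If $a$ has type I as well, and $t:=t(v,a)$, then
\[ a+b=v+c,\qquad t(v,b)=1,\qquad m\mid t+1,\qquad a^v=(t-1)v-c+b. \]
In this case any three corners of $Q$ form a basis of $L$, and $b$ has type I if and only if $t=1$.
\end{lemma}
\begin{proof}
The black corners at $v$ are uncut, so $Q$ is white. The neighbors of $v$ are $a,o,b,a^v,o^v,b^v$ in cyclic order. The triangle $(v,b,a^v)$ is black, so $v,a,b$ is a basis of $L$. We have $a+b=mo$ with $m=t(o,a)$. Hence $L$ has index $m$ in $\ZZ v+\ZZ a+\ZZ o\ne L$.

Let $\beta\in P_v$ define the line through $b$ and $a^v$. Then $m\beta(o)=\beta(a)=t(v,a)$. Moreover $\beta(o^v)>0$, since otherwise the node $a^v$ would be double. This proves the first inequality in
\begin{equation}\label{ineq}
t(v,a)<m\,t(v,o)\le t(v,a)+t(v,b).
\end{equation}
The second one follows from \eqref{width} and $a+b=mo$.

Now let $a$ have type I too. Then $v+c=mo$ with the same index $m$. The black triangle on the side $va$ has the apex
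\[ t(v,b)v-b=t(a,c)a-c=(t(a,c)-1)a+v-b. \]
Thus $t(v,b)=1$, and \eqref{ineq} gives $t+1=m\,t(v,o)$. The formula for $a^v$ follows from \eqref{t}. Finally, $b$ has type I if and only if the black triangle $(v,b,a^v)$ fills the whole angle at $b$ between $v$ and $c^b$. This means $a^v\equiv-c$ modulo $b$, that is, $t=1$.
\end{proof}

\begin{lemma}\label{four}
If all corners of $Q$ have type I, then $\Sigma$ is exceptional.
\end{lemma}
\begin{proof}
By Lemma \ref{cross}, $t(x,y)=1$ for all adjacent corners $x,y$, and $m=2$. Choose coordinates with $o=e_3$ and corners $e_3\pm e_1$, $e_3\pm e_2$. The sides lie on the four lines $x_1\pm x_2\pm x_3=0$. By \eqref{t} the vertices on the line $va$ are $\pm v,\pm a,\pm(v-a)$, and similarly for the other sides. So the vertices on these four lines are the $\pm e_i\pm e_j$.

Any other line meets each of the four in such a vertex, hence it is one of the lines $x_i=0$. All three occur, because nodes are not double. Thus $\Ac=\Ac_7$, and $\Sc$ consists of the four lines without double vertices. All six quadrilateral cells are crosses with four corners of type I. Hence each center is half the sum of two opposite corners, and the centers are the $\pm e_i$.
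\end{proof}

\begin{lemma}\label{threeI}
Suppose that $v,a,c$ have type I and $b$ does not.
\begin{enumerate}
\item If $b$ has type II, then both black cells at $b$ have at least six corners.
\item If $j=2$ and $h=0$ at $b$, then two of the four white cells at $b$ are not crosses with two adjacent corners of type I.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{cross} for the pairs $(a,c)$ and $(a,v)$ gives $t(a,v)=1$ and $m=2$. So $t=t(v,a)$ and $t'=t(c,a)$ are odd, and they are at least $3$ since $b$ does not have type I.

We work in $L/\ZZ b$, which has the basis $v,c$. Going around $b$ from $v$ to $-c$, the first and the last triangle are black. They are generated by $v,x$ and by $y,-c$, where
\[ x=(t-1)v-c,\qquad y=v-(t'-1)c. \]
We have $|\det(x,y)|=(t-1)(t'-1)-1\ge3$.

In (1), the angle between $x$ and $y$ is black, so it contains at least two triangles. Thus each black corner at $b$ contains at least four triangles, and at least three diagonals end in it. In (2), $x,y$ and $-x,-y$ generate white corners. There the node $b$ and the two adjacent corners do not form a basis of $L$, and Lemma \ref{cross} applies.
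\end{proof}

\begin{lemma}\label{twoI}
Suppose that $v,a$ have type I, that $b,c$ have type II, and that the black cell on the side $bc$ is a cross. If the other white cell at $b$ is a cross, then neither of its corners $v^b$, $c^b$ has type I.
\end{lemma}
\begin{proof}
The node $v^b$ is a corner of the black cross, so it does not have type I.

Each black corner at $b$ consists of two triangles. Since $v,c$ is a basis of $L/\ZZ b$, the edges inside these corners lead to vertices congruent to $\pm(v-c)$ modulo $b$. By Lemma \ref{cross} we get $t(v,a)=2$, $m=3$ and $a^v=v-c+b$. The center $o'$ of the black cross is congruent to $c-v$ modulo $b$. Likewise it is congruent to $b-a=2b-v-c$ modulo $c$. Hence $o'=2b+c-v$. As $c+v^b$ is a multiple of $o'$, we find $t(b,v)=2$.

Suppose that $d:=c^b$ has type I. The second white cross has the center $o^b$ and corners $b,d,e,v^b$, say. Its triangles have the same lattice as those of $Q$, so $b+e=3o^b$ by Lemma \ref{cross}. Further, $d+v^b$ is a multiple of $o^b$ and is congruent to $-3o$ modulo $b$, so $d+v^b=3o^b$. The black triangle on the edge $bd$ has the apex $e^d$, and this is also the vertex $a^v$. Therefore
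\[ (t(d,e)-1)\,d-v^b+b=v-c+b. \]
Modulo $b$ this gives $t(d,e)=2$. Then $d+c=v+v^b=2b$, and
\[ 3(o+o^b)=(v+c)+(v^b+d)=4b. \]
This contradicts \eqref{t}.
\end{proof}

\subsection{Discharging}
\begin{proof}[Proof of Thm.\ \ref{dim3}]
By Lemma \ref{four} we may assume that no cross has four corners of type I. Each cross passes its charge to its corners according to the following table. The corners are listed in cyclic order, and $*$ stands for II or III.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
types of the corners & amounts\\ \hline
$(*,*,*,*)$ & $(\frac12,\frac12,\frac12,\frac12)$\\
$(\mathrm I,*,*,*)$ & $(0,\frac34,\frac12,\frac34)$\\
$(\mathrm I,*,\mathrm I,*)$ & $(0,1,0,1)$\\
(I, I, II, II) or (I, I, III, III) & $(0,0,1,1)$\\
(I, I, II, III) & $(0,0,\frac12,\frac32)$\\
(I, I, I, III) & $(0,0,0,2)$\\
(I, I, I, II) & $(0,0,0,1)$
\end{tabular}
\end{center}
In the last case the cross also gives $\frac12$ to each of the two black cells at its corner of type II. Black crosses belong to the first row. We show that no positive charge is left, which contradicts Lemma \ref{euler}. This is clear for crosses and for nodes of type I.

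\emph{Cells.} A cell which receives something has $n\ge6$ by Lemma \ref{threeI}(1). It receives $\frac12$ only across sides which end in one of its uncut corners. So it receives at most $u\le n+u-6$.

\emph{Nodes of type II.} Such a node has charge $-2$. A white cross gives it at most $1$. It gives more than $\frac12$ only if an adjacent corner has type I, and then the black cell on that side is not a cross. This settles the cases in which none or both of the black cells are crosses.

Suppose that exactly one of them is a cross; it gives $\frac12$. A white cross now gives at most $\frac34$, unless it is in the situation of Lemma \ref{twoI}. In that situation it gives $1$, and the other white cell gives at most $\frac12$. So the node receives at most $2$.

\emph{Nodes of type III.} The black cells give at most $\frac h2$. For $j\ge3$ the white cells give at most $4j\le6j-6$. Let $j=2$, so that the charge is $-6-h$. Let $k$ be the number of crosses of type (I, I, I, III) at the node. The white cells give at most $6+\frac k2$, so we are done if $k\le h$. If $k>h=0$, then they give at most $2+2+1+1$ by Lemma \ref{threeI}(2). If $k>h\ge2$, then each black cell at the node shares a side with one of these $k\ge3$ crosses. It thus has a corner of type I and gives nothing. So the node receives at most $8\le6+h$.
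\end{proof}

\begin{remar}\label{seven}
Consider any $2$-smooth fan with arrangement $\Ac_7$. On a line with three points, each vertex is the sum of its two neighbors. So the triple vertices are the $\pm e_i\pm e_j$, up to a common factor which we take to be $1$. By Thm.\ \ref{dim3} and \eqref{chambers}, the double vertices are either the $\pm2e_i$ (the uniform case) or the $\pm e_i$ (the exceptional case).
\end{remar}

\section{Simpliciality}\label{simp}

\begin{theor}\label{purity}
A $2$-smooth and $4$-simplicial fan is simplicial.
\end{theor}

Suppose not. Passing to a minimal flat with nonsimplicial restriction, we may assume that $r\ge5$ and that $\Ac$ is not simplicial, whereas $\Ac^H$ is simplicial for all $H\in\Ac$.

Call a flat $X$ of codimension three \emph{bad} if $\Ac_X$ is not simplicial. Bad flats exist. Indeed, some chamber is a cone over a simplicial polytope which is not a simplex. The dual polytope is simple and not a simplex, so it has a two-dimensional face which is not a triangle.

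The first lemma does not use the lattice.

\begin{lemma}\label{bad}
Let $X$ be bad.
\begin{enumerate}
\item Let $Z\subset X\subset Y$ be flats of codimensions four, three and two. Then at least three flats of codimension three lie between $Z$ and $Y$.
\item We have $r=5$, and $\Ac^X$ has at least three elements.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that there are only two, $X$ and $X'$. The set $\Ac_X\smallsetminus\Ac_Y$ has at least two elements, because a pencil together with one further line is simplicial. The same holds for $\Ac_{X'}\smallsetminus\Ac_Y=\Ac_Z\smallsetminus\Ac_X$. For if this set were $\{H\}$, then $\Ac_X\cong(\Ac^H)_Z$ would be simplicial.

Let $H\in\Ac_Y$. In $(\Ac^H)_Z$ the line $Y$ has only the points $X$ and $X'$, so one of them is double by Lemma \ref{pencil}(2). If $X$ is double, then all elements of $\Ac_X\smallsetminus\Ac_Y$ meet $H$ in the same flat $W\ne Y$. This flat is their intersection, and it determines $H=Y+W$. So $X$ is double for at most one $H$, and likewise $X'$. Hence $\Ac_Y=\{H,H'\}$, and $X$ is double for $H$, say. But then all elements of $\Ac_X$ except $H'$ contain $W$, and $\Ac_X$ is simplicial.

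(2) Suppose that $\Ac^X$ has a double flat $U$, and choose a flat $Y\supset X$ of codimension two in $V$. In the simplicial arrangement $(\Ac^Y)_U$ the line $X$ has only two points. By (1) neither is double, contrary to Lemma \ref{pencil}(2). So $\Ac^X$ has no double flat. By the Sylvester--Gallai theorem it has rank two, and both claims follow.
\end{proof}

Thus the bad flats are planes. Fix a Euclidean norm, and let $v$ have maximal norm among the vertices lying in bad planes. (A similar choice is familiar from the theory of smooth toric surfaces.) If $w$ is a neighbor of $v$ and $\langle v,w\rangle$ is bad, then $\|w+w^v\|<2\|v\|$. Together with Lemma \ref{bad}(2) this gives
\begin{equation}\label{ear}
t(v,w)=1.
\end{equation}

Let $\overline\Sigma=\Star(v)$ be the fan of $\Ac_{\langle v\rangle}$ in $N/\ZZ v$. It has dimension four and is $3$-simplicial, but not simplicial. Its vertices are the images $\bar w$ of the neighbors $w$ of $v$. Call the ray through $\bar w$ \emph{bad} if $\langle v,w\rangle$ is bad, and \emph{good} otherwise. The \emph{width} of $\bar x\in V/\langle v\rangle$ is the length of the interval $\{\beta(x)\mid\beta\in P_v\}$. By \eqref{width} and \eqref{ear}, vertices on bad rays have width $1$.

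\begin{lemma}\label{square}
Let $\bar w_1,\bar w_2$ be neighbors in $\overline\Sigma$ which lie on bad rays. Then $\beta\mapsto(\beta(w_1),\beta(w_2))$ maps $P_v$ onto $[0,1]^2$. The rays of $\overline\Sigma$ in $\langle\bar w_1,\bar w_2\rangle$ are generated by $\pm\bar w_1$, $\pm\bar w_2$, $\pm(\bar w_1-\bar w_2)$. The last two are good, and $\bar w_1-\bar w_2$ has width $2$.
\end{lemma}
\begin{proof}
Let $E=\langle v,w_1,w_2\rangle$. Then $(v,w_1,w_2)$ is a triangle of $\Sigma^E$. By Lemma \ref{bad}(1), no vertex in a bad plane $X\subset E$ is double in $\Sigma^E$. The image $P$ of $P_v$ is the polygon attached to $v$ in $\Sigma^E$, and it lies in $[0,1]^2$. We apply Thm.\ \ref{dim3} to $\Sigma^E$.

If $\Sigma^E$ is exceptional, then we may assume $(v,w_1,w_2)=(e_{12},e_{13},e_{23})$. The forms $x_1$, $x_2$, $\frac12(x_1+x_2\pm x_3)$ give the four corners of the square.

Let $\Sigma^E$ be uniform. Each extreme point of $P$ defines the side opposite to $v$ of some triangle at $v$, so it is integral on $N_{\Sigma^E}$. Each of $w_1,w_2,v-w_1,v-w_2$ lies on at least two lines which miss $v$. So the lattice polygon $P$ meets each side of the square in a segment, and again $P=[0,1]^2$.

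The triangles of $\Sigma^E$ at $v$ therefore fill the quadrilateral with corners $w_1,w_2,v-w_1,v-w_2$. Each further line through $v$ meets the side from $w_1$ to $v-w_2$ in a double vertex $u$. There is such a line, since $v$ is not double. There is only one by Lemma \ref{pencil}(1), since $w_1$ is not double. By \eqref{t}, $w_1+v-w_2$ is a multiple of $u$. The plane $\langle v,u\rangle$ is not bad because $u$ is double. The width is read off from $P$.
\end{proof}

Let $K$ be a nonsimplicial chamber of $\overline\Sigma$. It is a cone over a three-dimensional simplicial polytope. The \emph{degree} of a ray of $K$ is the number of adjacent rays of $K$.

\begin{lemma}\label{bipyr}
The cone $K$ has exactly five rays. They have generators $y_1,y_2,y_3,p,q\in N/\ZZ v$ such that
\[ p+q=y_1+y_2+y_3. \]
Moreover, $y_i$, $y_i-p$ and $y_i-q$ are vertices on bad rays, and the last two are neighbors of $y_i$.
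\end{lemma}
\begin{proof}
Rays of degree at least four are bad. No two rays of degree three are adjacent, since $K$ is not simplicial. Let $y$ be the vertex on a ray of degree $n\ge4$, and let $u_1,\dots,u_n$ generate the adjacent rays in cyclic order. The chamber opposite to $K$ at $y$ is not simplicial either. Let $u_i'\in\langle y,u_i\rangle$ generate its rays adjacent to $y$.

One of $u_i,u_{i+1}$ has degree at least four, and so has one of $u_i',u_{i+1}'$ in the opposite chamber. By Lemma \ref{square}, $u_i$ and $u_i'$ are not both bad. It follows that the $u_i$ are alternately bad of degree at least four and good of degree three. Also, $u_i'$ is bad if $u_i$ is good.

We normalize the generators of the bad rays to have width $1$, and those of the good rays to have width $2$. Then $u_i+u_i'=y$ by Lemma \ref{square}, so all these generators lie in $N/\ZZ v$. Of any two adjacent rays $x,x'$ of $K$, one can play the role of $y$. Hence the rays of $\overline\Sigma$ in $\langle x,x'\rangle$ are generated by $\pm x,\pm x',\pm(x-x')$.

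Consider a defining form of a hyperplane which is nonnegative on $K$. By what we have just seen, its nonzero values at $y,u_i,u_{i+1}$ are all equal. Modulo $y$, the cone $K$ becomes an $n$-gon in an arrangement of rank three, and the line through $u_i$ and $u_{i+1}$ has at most the three points $u_i$, $u_{i+1}$, $u_i-u_{i+1}$. The lines through the other $n-1$ sides meet it in distinct points. Thus $n=4$, and the line through the opposite side passes through $u_i-u_{i+1}$. This holds for all $i$, so
\begin{equation}\label{par}
u_1+u_3\equiv u_2+u_4\pmod{\RR y}.
\end{equation}

Now let $p$ have degree three. The adjacent rays $y_1,y_2,y_3$ have degree four and are pairwise adjacent. The fourth ray $q$ adjacent to $y_1$ has degree three and is adjacent to $y_2$ and $y_3$. So there are no further rays. The five generators satisfy a unique linear relation, which is determined by \eqref{par} for $y=y_1,y_2,y_3$.
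\end{proof}

\begin{proof}[Proof of Thm.\ \ref{purity}]
Each of the five generators in Lemma \ref{bipyr} is a positive integer multiple of a vertex $\bar w$. Lift it to the same multiple of $w$, and denote the lifts by the same letters. Then
\[ p+q=y_1+y_2+y_3+\kappa v,\qquad\kappa\in\ZZ. \]
Each lift has minimum $0$ on $P_v$. By Lemma \ref{square}, the pair $(y_i,p-y_i)$ maps $P_v$ onto a translate of the unit square. Since $y_i$ and $p$ have minimum $0$, this translate is $[0,1]^2$ itself. The same holds for $(y_i,q-y_i)$.

Choose an extreme point $\beta$ of $P_v$ with $\beta(p)=0$. Then $\beta(y_i)=0$ for all $i$, so $\kappa=\beta(q)=\beta(q-y_1)\in[0,1]$. Thus $\kappa\in\{0,1\}$.

If $\kappa=0$, then the hyperplane $\beta^\perp\in\Ac$ contains five rays of the chamber at $v$ whose image is $K$. If $\kappa=1$, choose an extreme point $\gamma$ with $\gamma(p)=2$. Then $\gamma(y_i)=1$ for all $i$, and $\gamma(q)=2$. So $\gamma^\perp$ contains $2v-p$, $2v-q$ and the three vectors $v-y_i$. These generate five rays of the opposite chamber at $v$. In both cases $\Sigma$ has a nonsimplicial cone of dimension at most four, a contradiction.
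\end{proof}

\section{The correspondence}\label{corresp}

In the next three lemmas $\Sigma$ is simplicial and $2$-smooth. We call a three-dimensional flat $E$ exceptional if $\Sigma^E$ is exceptional.

\begin{lemma}\label{glue}
If there is no exceptional flat, then $\Sigma$ is uniform.
\end{lemma}
\begin{proof}
This is trivial for $r\le2$, and it is Thm.\ \ref{dim3} for $r=3$. Let $r\ge4$. By induction $\Sigma^H$ is uniform for all $H\in\Ac$. If $H,H'$ are two walls of a chamber $\sigma$, then $N_\sigma=N_{\Sigma^H}+N_{\Sigma^{H'}}$. So chambers with two common walls have the same lattice.

Fix $H$. To a chamber $\tau$ of $\Sigma^H$ attach the unordered pair of lattices of the two chambers of $\Sigma$ containing $\tau$. If $\tau,\tau'\subset H$ have a common facet, then the chambers containing $\tau'$ are opposite at this facet to those containing $\tau$. Hence the pair does not depend on $\tau$.

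The arrangement $\Ac^H$ has a double flat $Z$. By Lemma \ref{pencil}(2) for $\Ac_Z$, the hyperplane $H$ contains a double flat of $\Ac$. If $\tau$ has a facet in this flat, then the two lattices coincide. Thus adjacent chambers always have the same lattice.
\end{proof}

\begin{lemma}\label{dim4}
Let $\Ac$ be irreducible of rank four, with an exceptional hyperplane $H$. Then $\Sigma$ is exceptional. In suitable coordinates $\Ac=\Ac_{12}$, $H=\{x_4=0\}$, and all four coordinate hyperplanes are exceptional.
\end{lemma}
\begin{proof}
Let $H=\{x_4=0\}$, with vertices $\pm e_i$, $\pm e_i\pm e_j$ for $i,j\le3$. Put
\[
\begin{aligned}
\rho_1&=x_1+x_2+x_3,&\qquad \rho_2&=x_1-x_2-x_3,\\
\rho_3&=-x_1+x_2-x_3,&\qquad \rho_4&=-x_1-x_2+x_3.
\end{aligned}
\]
The other hyperplanes have equations $\alpha=\lambda x_4$. Here $\alpha$ is one of $x_1,x_2,x_3,\rho_1,\dots,\rho_4$, and $\lambda$ runs through a finite nonempty set $I(\alpha)$. By Lemma \ref{pencil}(2) for the localizations at $e_1,e_2,e_3$, at least two of the sets $I(x_i)$ are singletons. We may assume $I(x_1)=I(x_2)=\{0\}$.

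The localization at a triple vertex of $\Sigma^H$ consists of $H$ at infinity and three families of parallel lines. They belong to forms $\rho,\rho',x_i$ with $\rho+\rho'=\pm2x_i$. If two of the families are singletons, then by Lemma \ref{pencil}(1) so is the third, and the three lines are concurrent. In the remaining case for $i\le2$, the line $x_i=0$ has to be a diagonal of every parallelogram formed by the other two families, so there is only one parallelogram. It follows that
\[ I(\rho_1)=-I(\rho_2)=-I(\rho_3)=I(\rho_4), \]
and that this set has at most two elements. After adding a multiple of $x_4$ to $x_3$ and rescaling $x_4$, it is $\{0\}$ or $\{\pm1\}$. In the first case $I(x_3)=\{0\}$ and $\Ac$ is reducible. So it is $\{\pm1\}$.

Consider the localization given by $\rho_1,\rho_4,x_3$. The lines $\rho_1+\rho_4=2\lambda$, $\lambda\in I(x_3)$, cut the square $|\rho_1|,|\rho_4|\le1$ into triangles. Hence $I(x_3)\cap(-1,1)=\{0\}$. The line with the smallest $\lambda>1$ would bound a bounded chamber with parallel sides on $\rho_1=\pm1$. The same argument applies to $\lambda<-1$. So $\Ac$ consists of $\Ac_{12}$ and possibly of some of the hyperplanes $x_3=\pm x_4$.

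Suppose that $x_3=x_4$, say, belongs to $\Ac$. The restrictions to $x_1=0$ and to $x_3=x_4$ have more than seven elements, so their fans are uniform by Thm.\ \ref{dim3}. In a uniform fan, a form defining the common facet of two adjacent chambers takes opposite values at their two remaining vertices. In $x_1=0$, the octant generated by $e_2,e_3,e_4$ is cut by
\[ x_2=x_3+x_4,\quad x_3=x_2+x_4,\quad x_4=x_2+x_3,\quad x_3=x_4. \]
Consider the two triangles on the edge from $e_{23}$ to $2e_2+e_{34}$. Their third rays pass through $e_2$ and $e_{34}$, where $x_2-x_3-x_4$ has the values $1$ and $-2$. Since $e_2$ is a vertex, so is $f=\frac12e_{34}$. In $x_3=x_4$, the octant generated by $f,e_1,e_2$ is cut in exactly the same way with respect to this basis. Since $f$ is a vertex, so is $\frac12e_{12}$. But $e_{12}$ is a vertex, a contradiction. Thus $\Ac=\Ac_{12}$.

Now apply Remark \ref{seven}. For $i\le3$, the vertices which $x_i=0$ shares with $H$ show that this hyperplane is exceptional. So all $\pm e_i$ and $\pm e_i\pm e_j$, $i,j\le4$, are vertices. The remaining rays pass through the vectors $(\pm1,\pm1,\pm1,\pm1)$. Each of them is double in some hyperplane $x_1\pm x_2\pm x_3\pm x_4=0$, where this vector is the sum of two opposite neighbors. So the vertex is this vector or its half. Hence $N_\Sigma$ is $\ZZ^4$ or $\ZZ^4+\ZZ\frac s2$.
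\end{proof}

\begin{lemma}\label{dim5}
If $\Ac$ is irreducible of rank at least five, then there is no exceptional flat.
\end{lemma}
\begin{proof}
Call the four coordinate hyperplanes in Lemma \ref{dim4} the \emph{frame} of $H$. It consists of $H$ and, for each of the three coordinate planes of $\Ac^H\cong\Ac_7$, the unique other hyperplane containing that plane.

Let $E$ be exceptional. By Lemma \ref{irr} we may assume $r=5$, and Lemma \ref{dim4} applies to every hyperplane containing an exceptional flat. Write $E=H_4\cap H_5$ with $H_4,H_5\in\Ac$, and let $H_1,H_2,H_3\in\Ac$ cut out the three coordinate planes of $E$. Choose coordinates with $H_i=\{x_i=0\}$.

For $i=4,5$ the frame of $E$ in $H_i$ consists of the $H_i\cap H_j$, $j\ne i$. In particular $H_i\cap H_5$ is exceptional for $i\le3$, and its frame in $H_i$ again consists of the $H_i\cap H_j$. So each $\Ac^{H_i}$ equals $\Ac_{12}$ up to a rescaling of the four remaining coordinates.

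No third hyperplane contains $H_i\cap H_j$, as one sees by restricting to $H_k$ with $k\ne i,j$. So a hyperplane $\sum a_ix_i=0$ of $\Ac$ other than the $H_i$ never restricts to a member of one of these frames. Hence all $a_i$ are nonzero, and the ratios $|a_j/a_k|$ do not depend on the hyperplane. After rescaling, all $a_i$ are $\pm1$. Of two sign vectors which differ in one place, at least one defines a hyperplane of $\Ac$.

Not all four hyperplanes $x_1\pm(x_2+x_3)\pm(x_4+x_5)=0$ belong to $\Ac$. Otherwise they would form, together with $H_1$, a localization violating Lemma \ref{pencil}(2). Changing signs, we may thus assume that $x_1+x_2+y=0$ is missing, where $y=x_3+x_4+x_5$. The localization at $x_1=x_2=y=0$ is then given by
\[ x_1,\quad x_2,\quad y+x_1-x_2,\quad y-x_1+x_2,\quad\text{and possibly}\quad y-x_1-x_2. \]
The first four lines are in general position, so they do not form a simplicial arrangement. The fifth line would have only two points, both triple. This contradicts Lemma \ref{pencil}(2).
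\end{proof}

\begin{theor}\label{main}
The reduced, $2$-smooth, $4$-simplicial strongly symmetric fans with irreducible arrangement are the fans $\Sigma_R$ of the irreducible crystallographic arrangements and, up to isomorphism, $\Theta_3$, $\Theta_4$, $\Theta_4'$.
\end{theor}
\begin{proof}
Such a fan is simplicial by Thm.\ \ref{purity}. If it has no exceptional flat, then it is smooth by Lemma \ref{glue}, and it equals some $\Sigma_R$ by \cite[Thm.\ 4.3]{CRT}. Otherwise it has dimension three or four by Lemma \ref{dim5}, and it is exceptional by definition or by Lemma \ref{dim4}. Conversely, all the listed fans have the stated properties.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thmA} and Cor.\ \ref{corA}]
Assume (1), and let $X=X_\Sigma$. Then $X$ is the quotient of the variety of $\Sigma$ in $N_\Sigma$ by $G=N/N_\Sigma$. The stabilizer of a point in the orbit of $\sigma$ is $(N\cap\langle\sigma\rangle)/(N_\Sigma\cap\langle\sigma\rangle)$, which is trivial if $\sigma$ is smooth. So $G$ acts freely in codimension two.

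Decompose $\Ac$ into irreducible factors. Each vertex lies in one factor. Hence $\Sigma$, as a fan in $N_\Sigma$, is a product of reduced fans to which Thm.\ \ref{main} applies. This gives (2). The converse is clear. The last assertion of the theorem holds because $\Ac_7$ and $\Ac_{12}$ are crystallographic.

The fundamental group of the smooth locus of $X_\Sigma$ is $N/N_\Sigma$, see \cite[Thm.\ 12.1.10]{CLS}. Since the exceptional fans are not $3$-smooth, the corollary follows.
\end{proof}

\section{Terminal singularities}\label{term}

For a simplicial fan $\Sigma$, let $\psi:V\to\RR$ be the function which is linear on each cone and equal to $1$ at each vertex. Put $\Omega=\{x\mid\psi(x)\le1\}$. The variety $X_\Sigma$ is terminal if and only if $\Omega\cap N$ consists of $0$ and the vertices, see \cite[Sect.\ 11.4]{CLS}.

\begin{propo}\label{cover}
For each fan in Thm.\ \ref{main} we have $\Omega+N=V$.
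\end{propo}
\begin{proof}
For $\Theta_3$ and $\Theta_4'$, the function $\psi$ equals $x_1$ or $\frac12\sum x_i$ on the chambers \eqref{chambers}. So $\Omega$ contains the cube $[-\frac12,\frac12]^r$. The set $\Omega$ of $\Theta_4$ contains that of $\Theta_4'$. In all three cases $\ZZ^r\subseteq N$, and the claim follows.

Now let $\Sigma$ be smooth. We use induction on $r$, the case $r=1$ being clear. By Lemma \ref{irr} there is a vertex $v$ such that the smooth fan $\Star(v)$ has an irreducible arrangement. Let $\bar\psi$ be its function. Given $x\in V$, we may assume by induction that $\mu:=\bar\psi(\bar x)\le1$. Write $\bar x=\sum a_i\bar w_i$ with $a_i\ge0$, where $v,w_1,\dots,w_{r-1}$ generate a chamber. Put
\[ x_\lambda=\sum a_iw_i+\lambda v,\qquad \tau=\sum a_i\,t(v,w_i). \]
By Lemma \ref{irr}, $t(v,w_i)\ge1$ for all $i$. Hence $\tau\ge\sum a_i=\mu$.

For $0\le\lambda\le1-\mu$ we have $\psi(x_\lambda)=\mu+\lambda\le1$. Let $-\tau\le\lambda\le0$. The forms in $P_v$ which vanish on all $w_i$, resp.\ on all $w_i^v$, take the values $\lambda\le0$, resp.\ $\tau+\lambda\ge0$, at $x_\lambda$. So neither $v$ nor $-v$ is a vertex of the smallest cone containing $x_\lambda$. The vertices $u_j$ of this cone therefore map to nonzero lattice points in a single cone of $\Star(v)$, and $\bar\psi(\bar u_j)\ge1$. Writing $x_\lambda=\sum b_ju_j$ we get
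\[ \psi(x_\lambda)=\sum b_j\le\sum b_j\bar\psi(\bar u_j)=\mu\le1. \]
Thus $x_\lambda\in\Omega$ for all $\lambda$ in an interval of length $\tau+1-\mu\ge1$. Hence $\Omega$ meets $x+\ZZ v$.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thmB}]
Let $X=X_\Sigma$. As $X$ is terminal, $\Sigma$ is $2$-smooth. So Thm.\ \ref{main} applies to $\Sigma$ as a fan in $N_\Sigma$. By Prop.\ \ref{cover}, every element of $N$ is congruent modulo $N_\Sigma$ to an element of $\Omega\cap N$. Since $X$ is terminal, $\Omega\cap N\subseteq N_\Sigma$. Hence $N=N_\Sigma$, and $X$ is smooth or exceptional.
\end{proof}

\section{Further remarks}

\subsection{Sharpness}\label{sharp}
The following examples show that both codimensions in Thm.\ \ref{thmA} are optimal. Products with copies of $\PP_1$ give examples in all higher dimensions.

\begin{examp}
The arrangement $\Ac(12,1)$ in Gr\"unbaum's catalogue \cite{Gr} has rank three and is rational and simplicial, but not crystallographic \cite[Rem.\ 4.6]{CRT}. Its toric varieties are $\QQ$-factorial and smooth in codimension one.
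\end{examp}

\begin{examp}
Take the eight hyperplanes $x_1\pm x_2\pm x_3\pm x_4=0$ and the lattice of integer vectors with even coordinate sum. On each of these hyperplanes, the other seven induce the same arrangement as $\Ac_{12}$ does. So all cones of dimension at most three are smooth. But the chamber $x_1\ge|x_2|+|x_3|+|x_4|$ is a cone over an octahedron. The resulting fourfold has isolated singularities, and its arrangement is not even simplicial.
\end{examp}

\subsection{Open cases}
Lemma \ref{bad} shows that an arbitrary real arrangement is simplicial as soon as its cones of dimension at most five are simplicial. We do not know whether five can be replaced by four without the lattice hypothesis of Thm.\ \ref{purity}. We also do not treat $\QQ$-factorial varieties which are singular in codimension two. Their classification would include that of all rational simplicial arrangements.

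\end{document}
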